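\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{step}{Step}

\newcommand{\ds}{\textsc{Dominating Set}\xspace}
\newcommand{\clique}{\textsc{Clique}\xspace}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sat}{\mathrm{Sat}}

\begin{document}
\title{Fixed Parameter Tractability of Dominating Set is Undecidable\\ in Subclasses of $4$-Claw-free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parameterized by solution size, \ds is fixed-parameter tractable (FPT) in claw-free graphs and W[2]-hard in graphs with no induced $K_{1,4}$. A long line of work asks which other excluded induced subgraphs make it tractable. We prove that this question has no effective answer. Unless $\mathrm{FPT}=\mathrm{W[1]}$, it is undecidable, given a finite set $\HH$ of graphs, whether \ds is FPT in $\HH$-free graphs. This holds even under the promise that the problem is either W[1]-hard or solvable in $2^{O(k)}n^{O(1)}$ time.

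We also rule out a non-effective dichotomy. Assuming the Exponential Time Hypothesis, there is a finite set $\HH$ for which the problem is neither FPT nor W[1]-hard.

In both results $\HH$ contains $K_{1,4}$, and this cannot be improved to the claw $K_{1,3}$. Thus \ds behaves very differently from first-order model checking, whose tractable hereditary classes have recently been characterized.
\end{abstract}

\section{Introduction}\label{sec:intro}

A set $D$ of vertices \emph{dominates} a vertex $v$ if it contains $v$ or a neighbour of $v$. Given a set $\HH$ of graphs, we call a graph \emph{$\HH$-free} if none of its induced subgraphs is isomorphic to a member of $\HH$. We study the following problem for fixed finite sets $\HH$.

\begin{tabbing}
\ds in $\HH$-free graphs\\
\emph{Input:} \hspace{1.2cm} \= An $\HH$-free graph $G$ on $n$ vertices and an integer $k$.\\
\emph{Parameter:} \> $k$\\
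\emph{Question:} \> Is there a set of at most $k$ vertices that dominates every vertex of $G$?
\end{tabbing}

A parameterized problem is \emph{fixed-parameter tractable} (FPT) if it can be solved in $f(k)n^{O(1)}$ time for a computable function $f$. The usual evidence against this is W[1]-hardness, that is, a parameterized reduction from \clique. In general graphs \ds is even W[2]-hard~\cite{DF}.

Cygan, Philip, Pilipczuk, Pilipczuk and Wojtaszczyk~\cite{CPPPW} and Hermelin, Mnich, van Leeuwen and Woeginger~\cite{HMLW} found the boundary of tractability for excluded stars. The problem is FPT if the \emph{claw} $K_{1,3}$ is excluded, and it stays hard if only the \emph{$4$-claw} $K_{1,4}$ is excluded. The paper~\cite{CPPPW} ends by asking for which other classes the problem is FPT. Many such classes are now known. They include biclique-free~\cite{PRS}, semi-ladder-free~\cite{FPST} and weakly closed classes~\cite{LS}, and classes without large co-matchings and double-ladders~\cite{CMR}. Each of these conditions amounts to excluding finitely many induced subgraphs.

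There were good reasons to hope for a complete classification. If subgraphs are excluded instead of induced subgraphs, there is a simple one: either some biclique is excluded, and the problem is FPT~\cite{PRS}, or the class contains all bipartite graphs, and the problem is hard. The classical complexity is classified when all excluded induced subgraphs have at most five vertices~\cite{Malyshev}. Most notably, Dreier, M\"ahlmann and Toru\'nczyk~\cite{DMT24,DMT26} have shown that first-order model checking, of which \ds is a special case, obeys a dichotomy on all hereditary classes. It is FPT if the class is monadically dependent, and hard otherwise.

\paragraph{Our Results.}
We show that no such classification exists for \ds.

\begin{theorem}\label{thm:undec}
From a Turing machine $M$ one can compute a finite set $\HH$ of graphs, containing $K_{1,4}$, with the following property. If $M$ halts on the empty input, then \ds is W[1]-hard in $\HH$-free graphs. Otherwise it can be solved in $\HH$-free graphs in $2^{O(k)}n^{O(1)}$ time.
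\end{theorem}

So unless $\mathrm{FPT}=\mathrm{W[1]}$, the finite sets $\HH$ that make the problem tractable are not even recursively enumerable. In particular, no recursively enumerable list of algorithmic theorems with checkable hypotheses covers all tractable cases. One might still hope that each case is either FPT or W[1]-hard, although we cannot tell which. This fails too.

\begin{theorem}\label{thm:ladner}
Assume the Exponential Time Hypothesis (ETH). There is a finite set $\HH$ of graphs, containing $K_{1,4}$, such that \ds in $\HH$-free graphs is not FPT and is not W[1]-hard, even under parameterized Turing reductions.
\end{theorem}

The $4$-claw is optimal in both theorems, since the problem is FPT in every class of claw-free graphs~\cite{CPPPW,HMLW}. Both follow from one construction, which lets us prescribe the input sizes at which the problem is hard. For a set $\Sigma$ of positive integers, let $\mu_\Sigma(n)$ be the largest element of $\Sigma$ that is at most $n$, or $0$ if there is none.

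\begin{theorem}\label{thm:main}
Given a Turing machine that decides a set $\Sigma$ of positive integers in polynomial time, with the input written in unary, one can compute a finite set $\HH$ of graphs, containing $K_{1,4}$, such that:
\begin{enumerate}
\item \ds in $\HH$-free graphs can be solved in $(\mu_\Sigma(n)+2)^{O(k)}n^{O(1)}$ time;
\item \clique, restricted to graphs whose number of vertices lies in $\Sigma$, reduces in polynomial time to \ds in $\HH$-free graphs, with new parameter $O(k^2)$.
\end{enumerate}
\end{theorem}

The difficulty is the first item. It is easy to attach the record of a computation to a hard instance. But the class is closed under deleting vertices, so the record can be removed, and what remains is normally still hard. We therefore need a reduction whose hardness disappears in every induced subgraph that contains no complete record. In our reduction, the vertices that test consistency are themselves very good dominating vertices. Using one of them to cheat is prevented only by other test vertices, which are prevented from cheating by yet others. So hardness requires a finite set of test vertices that is closed under this process, and finitely many local rules can force such a set to spell out a halting computation.

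\paragraph{Related Work.}
Undecidability for classes with finitely many excluded induced subgraphs was shown by Braunfeld~\cite{Braunfeld} for a structural question, the joint embedding property. Kun and Ne\v{s}et\v{r}il~\cite{KN} study the failure of dichotomy for ordering problems given by finitely many forbidden patterns. There the patterns define the problem, whereas here they restrict the inputs of a fixed problem. We use several known ideas. Computations are encoded in finite structures as in Trakhtenbrot's theorem~\cite{Trakhtenbrot}, and Theorem~\ref{thm:ladner} uses Ladner's delayed diagonalization~\cite{Ladner}. Our algorithm collects representative partial solutions greedily and bounds their number by Ramsey's theorem, in the spirit of~\cite{FPST}. Cliques with guard vertices, linked by matchings and co-matchings, are a standard device in hardness proofs for domination.

\paragraph{Organization of the rest of the paper.}
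Section~\ref{s:alg} defines our graph classes and gives the algorithm for them. Section~\ref{s:hard} gives the reduction from \clique. In Section~\ref{s:machines} we encode Turing machines and derive the three theorems. Section~\ref{s:concl} lists open problems.

\paragraph{Notation.}
Graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighbourhood of $v$, and $N^\rho[X]$ for the set of vertices at distance at most $\rho$ from $X$. A vertex $u$ \emph{misses} $v$ if $v\notin N[u]$. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. By $\alpha(X)$ we denote the size of a largest independent subset of $X$.

A \emph{coloured graph} is a graph with a partition of its vertices into nonempty \emph{classes}. The classes have no names and need not be independent. A coloured graph is \emph{total} if every vertex has a neighbour in every class, including its own. For a finite set $\FF$ of nonempty coloured graphs, a coloured graph is \emph{$\FF$-free} if no induced subgraph, with the induced partition, is isomorphic to a member of $\FF$. Let $\nu_\FF(n)$ be the largest number of classes in a total $\FF$-free coloured graph with at most $n$ vertices, or $0$ if there is no such graph. Constants hidden in the $O$-notation may depend on $\FF$.

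\section{Finding a minimum dominating set in graphs with local layouts}\label{s:alg}

Fix a finite set $\FF$ of coloured graphs and write $\nu=\nu_\FF$. In Section~\ref{ss:layouts} we define a finite set $\HH(\FF)$ of graphs. The aim of this section is the following.

\begin{proposition}\label{prop:alg}
\ds in $\HH(\FF)$-free graphs can be solved in $(\nu(n)+2)^{O(k)}n^{O(1)}$ time.
\end{proposition}

Small connected subgraphs of an $\HH(\FF)$-free graph will look like pieces of the instances built in Section~\ref{s:hard}. In Section~\ref{ss:clusters} we use this to cut the graph into clusters of bounded diameter. In Section~\ref{ss:exchange} we show that only $(\nu(n)+2)^{O(1)}$ ways of choosing the solution inside a cluster need to be considered. Section~\ref{ss:algorithm} puts the two facts together.

\subsection{Layouts}\label{ss:layouts}

A \emph{track} is a tree of maximum degree at most $3$ with at most one node of degree $3$. Its nodes are divided into \emph{junctions} and \emph{gates}, and every edge joins a junction to a gate. Every gate has exactly two neighbours, called its \emph{tail} and its \emph{head}.

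\begin{definition}\label{def:layout}
A \emph{layout} of a graph is a partition of its vertices into possibly empty \emph{bags}, indexed by the nodes of a track. Every edge must lie within a bag or join the bags of adjacent nodes, and every bag $X$ must satisfy $\alpha(X)\le4$. The bag of each gate is further partitioned into sets $C,L,W,C',Z,Z'$ with $|Z|,|Z'|\le1$, and has two distinguished subsets $K\subseteq E\subseteq W$, such that the following hold.
\begin{enumerate}
\item[(G1)] The sets $C$, $L$ and $C'$ are cliques. Only vertices of $C$ have neighbours in the bag of the tail, and only vertices of $C'$ have neighbours in the bag of the head.
\item[(G2)] A vertex in $Z$ has neighbourhood $L$. A vertex in $Z'$ has neighbourhood $C\cup W$.
\item[(G3)] $C$ is complete to $K$ and anticomplete to $W\setminus K$. $C'$ is complete to $E$ and anticomplete to $C\cup L$.
\item[(G4)] $W\setminus E$ is complete to $L$. Every vertex of $C\cup E$ misses at most one vertex of $L$.
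\item[(G5)] Take the vertices of $E$ that miss a vertex of $L$, and put two of them in the same class if they miss the same vertex of $L$. The \emph{complement} of the graph they induce, with these classes, is $\FF$-free.
\end{enumerate}
\end{definition}

A layout of a graph restricts to a layout of every induced subgraph. Let $h$ be a sufficiently large integer. It is computable from $\FF$, and the lower bounds it must satisfy appear in the proofs of Lemmas~\ref{lem:growth} and~\ref{lem:exchange}. We define
\[
\HH(\FF)=\{K_{1,4}\}\cup\{\text{connected graphs on at most $h$ vertices that have no layout}\}.
\]
This set is computable, since for a connected graph on at most $h$ vertices it suffices to try tracks with at most $3h$ nodes. We use three absolute constants:
\[
w=104,\qquad \Delta=6\cdot4^{200}w,\qquad c=4(6\Delta+1).
\]
For the rest of the section, $G$ is an $\HH(\FF)$-free graph on $n$ vertices. The graph $G$ itself need not have a layout, and the algorithm never computes one.

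\begin{lemma}\label{lem:dist}
Suppose a connected graph has a layout, and $u,v$ lie in bags at distance $d$ in the track. Then $d\le\dist(u,v)\le8(d+4)$.
\end{lemma}
\begin{proof}
The first inequality is clear. For the second, take a shortest path from $u$ to $v$, and let $T'$ be the path in the track between their bags. If the shortest path leaves the bags of $T'$, it returns over the same edge of the track. By (G1), all edges between the two bags concerned have an end in one clique, $C$ or $C'$. An induced path meets a clique in at most two vertices, and these are consecutive. So the excursion stays inside this clique. Hence the path uses only bags on $T'$ or adjacent to it. There are at most $d+4$ such bags, and an induced path in their union has at most $2\cdot4(d+4)$ vertices.
\end{proof}

\begin{lemma}\label{lem:growth}
For every vertex $v$ of $G$ and every $\rho\le2\Delta$ we have $\alpha(N^\rho[v])\le4(3\rho+1)$. In particular, $\alpha(N^{2\Delta}[v])\le c$.
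\end{lemma}
\begin{proof}
Otherwise take $4(3\rho+1)+1$ independent vertices in $N^\rho[v]$, together with shortest paths from them to $v$. If $h\ge1+2\Delta(c+1)$, the subgraph induced by these paths has a layout. It meets at most $3\rho+1$ bags, so one bag contains five of the independent vertices, a contradiction.
\end{proof}

\subsection{Clusters}\label{ss:clusters}

Run a breadth-first search from a root in each component of $G$. The $j$-th \emph{annulus} consists of the layers $jw,\dots,(j+1)w-1$. Link two vertices of the same annulus if their distance in $G$ is at most $w$, and call the components of this relation \emph{clusters}. A cluster is \emph{even} or \emph{odd} according to the parity of $j$. Two different clusters of the same parity are at distance more than $w$.

\begin{lemma}\label{lem:cluster}
Any two vertices of a cluster are at distance less than $\Delta$ in $G$.
\end{lemma}
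\begin{proof}
Suppose a cluster contains $v$ and a vertex at distance at least $\Delta$ from $v$. Let $p$ be the first layer of its annulus. Then $2(p+w)>\Delta$, so $p\ge2\cdot4^{200}w$.

Consider a scale $\rho=4^jw$ with $1\le j\le200$. For each $i$ with $0\le i<\Delta/(6\rho)$, the cluster contains a vertex $v_i$ with $6\rho i\le\dist(v,v_i)<6\rho i+w$. On a shortest path from $v_i$ to the root, select the vertices at distances $\rho+2,\rho+4,\dots,2\rho$ from $v_i$. Vertices selected for different $i$ are at distance at least $2\rho-w\ge2$. So we have selected $\Delta/12$ independent vertices. They lie in $N^\Delta[v]$, in the layers from $p-2\rho$ to $p+w-\rho-3$.

These ranges of layers are disjoint and nonadjacent for different scales. Hence $\alpha(N^\Delta[v])\ge200\Delta/12>4(3\Delta+1)$, contrary to Lemma~\ref{lem:growth}.
\end{proof}

\subsection{Exchanging local solutions}\label{ss:exchange}

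Fix a cluster $S$ and let $U=N^{w+2}[S]$. A \emph{local solution} is a set $D\subseteq U$ of at most $c$ vertices that dominates $N^{w+1}[S]$. A set $\sigma\subseteq S$ \emph{serves} a local solution $D$ if there is a local solution $D'$ with
\[
|D'|\le|D|,\qquad D'\cap S=\sigma,\qquad D'\setminus N^w[S]=D\setminus N^w[S].
\]
The next lemma is the core of the paper.

\begin{lemma}\label{lem:exchange}
Let $D_1,\dots,D_M$ be local solutions such that $D_i\cap S$ does not serve $D_j$ whenever $i<j$. Then $M\le(\nu(n)+2)^{O(1)}$.
\end{lemma}

We can only apply Definition~\ref{def:layout} to boundedly many vertices, whereas the sets $L$ and $E$ that matter may be huge. So we first describe these sets without referring to a layout. For a triple $\tau=(p,q,p')$ of vertices of $G$, let
\begin{align*}
L_\tau&=(N(p)\cap N(q))\setminus N[p'],\\
E_\tau&=\{u\in N(p') : u\text{ has a neighbour in $L_\tau$ and misses a vertex of $L_\tau$}\}.
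\end{align*}
Call $\tau$ \emph{valid} if every vertex of $E_\tau$ misses exactly one vertex of $L_\tau$, and the complement of $G[E_\tau]$, coloured according to the missed vertex, is $\FF$-free. If $\tau$ is invalid, then boundedly many vertices of $L_\tau\cup E_\tau$ witness this. We include in the witness, for each of its vertices from $E_\tau$, a neighbour and a missed vertex in $L_\tau$.

Let $\tau$ be valid with $E_\tau\ne\emptyset$. Call $b\in L_\tau$ \emph{saturated for $\tau$} if there is no $u\in E_\tau$ such that $\{u,b\}$ dominates $E_\tau$.

\begin{lemma}\label{lem:sat}
At most $\nu(n)$ vertices are saturated for $\tau$.
\end{lemma}
\begin{proof}
Let $F$ be the coloured complement of $G[E_\tau]$. If $b$ is saturated, then for every $u\in E_\tau$ some $z\in E_\tau$ is missed by both $u$ and $b$. This $z$ is a neighbour of $u$ in $F$ and lies in the class of $b$. So the classes of the saturated vertices are nonempty, and their union induces a total $\FF$-free coloured graph.
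\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
We suppose that $M$ is too large, collect a bounded set of relevant vertices, and use a layout of this set to splice two of the local solutions.

\paragraph{Collecting vertices.}
Let $I$ be a maximal independent set of $G[S]$. Extend it to a maximal independent set of $G[U]$, and add shortest paths from all these vertices to a fixed vertex of $S$. The resulting set $\Omega_0$ is connected and dominates $U$. By Lemmas~\ref{lem:growth} and~\ref{lem:cluster}, it has at most $g=2\Delta c+1$ vertices.

Let $r_0$ be such that every colouring of the pairs of an $r_0$-element set with $2g$ colours has a monochromatic set of size six. Put $r=(c+1)^{7g+1}r_0$. For $t=0,\dots,g$ we obtain $\Omega_{t+1}$ from $\Omega_t$ as follows. Triples are taken from $\Omega_t$.
\begin{enumerate}
\item For each invalid triple, add a witness of its invalidity.
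\item Let $\Sat_t$ be the set of vertices that are saturated for some triple. By Lemma~\ref{lem:sat}, $|\Sat_t|\le|\Omega_t|^3\nu(n)$. If $M\le r(|\Sat_t|+1)^c$, we are done. Otherwise choose $r$ of the sets $D_i$ that have the same intersection with $\Sat_t$. Call them the \emph{members} of round $t$, and add their vertices.
\item Let $\tau$ be valid with $E_\tau\ne\emptyset$, and let $b\in L_\tau$ be a vertex of a member that is not saturated for $\tau$. For each such pair, choose a \emph{spare} vertex $u(\tau,b)\in E_\tau$ that together with $b$ dominates $E_\tau$. Add it, together with a neighbour and a missed vertex of it in $L_\tau$.
\item For every set of member vertices and spare vertices that fails to dominate $N^{w+1}[S]$, add an undominated vertex of $N^{w+1}[S]$.
\end{enumerate}
Every added vertex is dominated by $\Omega_t$, so $\Omega=\Omega_{g+1}$ is connected. Its size is bounded by a number computable from $\FF$, and we take $h$ to be at least this number. Fix a layout of $G[\Omega]$. From now on, bags and their parts are subsets of $\Omega$.

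\paragraph{Cutting the track.}
The nodes whose bags meet $\Omega_0$ form a subtree $T_0$. Let $T_1$ arise from $T_0$ by deleting the gates that have degree one in $T_0$. For a node $x$, let $\pi(x)$ be the nearest node of $T_1$, and let $\delta(x)$ be the distance from $x$ to the nearest bag meeting $I$. A junction $x$ is \emph{inner} if $\delta(\pi(x))\le5$, and \emph{outer} otherwise. A gate is inner or outer if both its neighbours are. The remaining gates are \emph{cut gates}.

The two neighbours of a cut gate have different images under $\pi$, so the gate and both neighbours lie in $T_1$. Hence there are at most $g$ cut gates. Moreover, $\Omega_0$ meets the tail and head bags of each cut gate, and so by connectivity it contains vertices $p\in C$ and $p'\in C'$. We need two more facts.
\begin{enumerate}
\item[(a)] \emph{Every vertex of $S\cap\Omega$ lies in an inner bag.} Indeed, its node has $\delta\le1$. A junction $x$ equal or adjacent to this node has $\delta(x)\le2$, so it is within distance $3$ of $T_1$, and $\delta(\pi(x))\le5$.
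\item[(b)] \emph{The vertices of cut gates, and the vertices of $U$ in inner bags, lie in $N^w[S]$.} Indeed, the node of such a vertex is within distance $2$ of $T_1$, and is equal or adjacent to an inner junction $x$. Then $\delta(x)\le8$, so the node has $\delta\le9$. Now apply Lemma~\ref{lem:dist}.
\end{enumerate}

\paragraph{Recognizing the gates.}
There are $g+1$ rounds and at most $g$ cut gates. So we can fix a round $t$ such that in every cut gate, if $W\setminus K$ meets $\Omega_{t+1}$, then it meets $\Omega_t$. Consider a cut gate where this happens. Choose $q\in\Omega_t\cap(W\setminus K)$, and call $\tau=(p,q,p')$ \emph{the triple of the gate}.

The neighbours of $q$ in $\Omega$ lie in $L\cup W\cup Z'\cup C'$. Among these sets, $p$ has neighbours only in $L\cup K\cup Z'$, and $K\subseteq N(p')$. Together with (G3) and (G4) this gives
\begin{equation}\label{eq:L}
L_\tau\cap\Omega\subseteq L\cup Z'\qquad\text{and}\qquad|L\setminus L_\tau|\le2.
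\end{equation}
A vertex of $\Omega$ that is adjacent to $p'$ and has a neighbour in $L\cup Z'$ lies in $W$. If it also misses a vertex of $L\cup Z'$, then it lies in $E$ and the missed vertex lies in $L$. It follows that $\tau$ is valid, because otherwise the witness added in round $t$ would violate (G4) or (G5). It also follows that every spare vertex $u(\tau,b)$ lies in $E$. Conversely, by (G2)--(G4),
\begin{equation}\label{eq:E}
\text{if $|L_\tau\cap\Omega|\ge2$, then every vertex of $W$ that misses a vertex of $L_\tau\cap\Omega$ lies in $E_\tau$.}
\end{equation}
Suppose now that $b\in L$ and that $u=u(\tau,b)$ was chosen in round $t$. Then $|L_\tau\cap\Omega|\ge2$, so $\{u,b\}$ dominates $W$ by~\eqref{eq:E}. Since $L$ is a clique and $u\in E$, we conclude that
\begin{equation}\label{eq:repair}
\{u,b\}\text{ dominates }L\cup W\cup Z'\cup C'.
\end{equation}

\paragraph{Splicing.}
Among the members of round $t$ we can find $r_0$ that have the same number of vertices in the union of the inner bags, and the same number in each of the sets $C$, $L$, $Z$, $K$, $W\setminus K$, $Z'$, $C'$ of each cut gate. We discard the other members. Call a cut gate \emph{covered} if the members meet its set $K\cup Z'$.

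We split $\Omega$ into an inner and an outer \emph{side}. Inner and outer bags go to the side of the same name. In a covered gate, $C$ goes to the side of the tail. In an uncovered cut gate, $C\cup L\cup Z$ goes to the side of the tail. In both cases the rest of the gate goes to the side of the head.

For members $D_i,D_j$ with $i<j$, the \emph{splice} $Y_{ij}$ consists of the vertices of $D_i$ on the inner side and the vertices of $D_j$ on the outer side. Then $|Y_{ij}|=|D_j|$. By (a) and (b), $Y_{ij}$ agrees with $D_i$ on $S$ and with $D_j$ outside $N^w[S]$.

Next we \emph{repair} the splice. Consider an uncovered cut gate in which the members meet $W$. They meet it in $W\setminus K$, so the gate has a triple $\tau$. If $Y_{ij}\cap L=\{b\}$ and $u(\tau,b)$ was chosen in round $t$, we replace one vertex of $Y_{ij}\cap W$ by $u(\tau,b)$. By~\eqref{eq:repair}, no vertex of $\Omega$ ceases to be dominated, and all of $W$ is now dominated. We do this in every gate where it applies.

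Repairs do not increase the size, and they affect only $N^w[S]\setminus S$. Since $D_i\cap S$ does not serve $D_j$, the repaired splice fails to dominate $N^{w+1}[S]$. So round $t$ has added a vertex $z_{ij}\in N^{w+1}[S]$ that it does not dominate. This vertex is dominated by $D_i$ and by $D_j$ but not by $Y_{ij}$, and it does not lie in the set $W$ of a repaired gate.

In particular $z_{ij}$ has a neighbour on the opposite side, so it lies in $C\cup L\cup W\cup Z'$ for some cut gate. It does not lie in $C$. Indeed, in a covered gate $Y_{ij}$ meets $K\cup Z'$ and so dominates $C$, while in an uncovered gate no member contains a neighbour of $C$ on the opposite side. Nor does it lie in $Z'$, or in the set $K$ of a covered gate. The neighbours of such a vertex on the opposite side are exactly $C$, and either all members meet $C$ or none does. Therefore $z_{ij}$ lies in the set $L$ of a cut gate or in the set $W$ of an uncovered cut gate.

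\paragraph{The contradiction.}
By the choice of $r_0$, there are six members for which all the vertices $z_{ij}$ lie in the same set $L$, or in the same set $W$. Rename these members $D_1,\dots,D_6$. Let $P_i$ be the part of $D_i$ on the side of the tail of this gate, and let $Q_i=D_i\setminus P_i$. If the tail is outer, reverse the numbering. Then for all $i<j$ the splice of the pair is $P_i\cup Q_j$. So $z_{ij}$ is dominated by neither $P_i$ nor $Q_j$, and hence it is dominated by both $Q_i$ and $P_j$.

\smallskip\noindent\textbf{Case 1.} \emph{All $z_{ij}$ lie in $L$.} Then the members avoid $L\cup Z$. By (G4), a part $P_i$ or $Q_i$ that dominates some vertex of $L$ dominates all but at most one vertex of $L$. As $P_2$ dominates $z_{12}$, we get $z_{23}=z_{24}$. As $Q_4$ dominates $z_{45}$, we get $z_{24}=z_{34}$. So the vertex $z_{23}=z_{34}$ is dominated by neither $Q_3$ nor $P_3$, a contradiction.

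\smallskip\noindent\textbf{Case 2.} \emph{All $z_{ij}$ lie in $W$, and the gate is uncovered.} The set $P_j$ dominates $z_{ij}$ by a vertex of $C\cup L$. This vertex is not in $C$, since then $P_i$ would meet $C$ and dominate $z_{ij}$ too. So the members meet $L$. The vertex $z_{ij}$ misses all of $P_i\cap L$. By (G4), $z_{ij}\in E$ and each $D_i$ has exactly one vertex $b_i$ in $L$. For $i<j$ the vertex $z_{ij}$ is adjacent to $b_j$ and not to $b_i$, so the $b_i$ are distinct.

The set $Q_5$ dominates $z_{56}$ but not $z_{15}$. Since $C'\cup Z'$ is complete to $E$, it follows that $Q_5$ meets $W$. So the gate has a triple $\tau$. By~\eqref{eq:L}, at least two of $b_1,\dots,b_4$ lie in $L_\tau$; let $b_i$ be one of them. By~\eqref{eq:E}, $z_{i5}\in E_\tau$, so $E_\tau\ne\emptyset$. All members have the same intersection with $\Sat_t$, and $b_i\notin D_5$, so $b_i$ is not saturated for $\tau$. Hence $u(\tau,b_i)$ was chosen, and the gate was repaired in the splice $P_i\cup Q_5$. This contradicts $z_{i5}\in W$.
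\end{proof}

\subsection{The algorithm}\label{ss:algorithm}

\begin{step}\label{step:clusters}
Compute the clusters. If there are more than $3k$ even clusters, return NO.
\end{step}

This is correct because the even clusters are pairwise anticomplete, and a vertex of a $K_{1,4}$-free graph dominates at most three vertices of an independent set.

\begin{step}\label{step:rep}
For each even cluster $S$, start with an empty family $\mathcal{R}_S$. While some local solution $D$ is served by no set in $\mathcal{R}_S$, add $D\cap S$ to $\mathcal{R}_S$.
\end{step}

Local solutions have at most $c$ vertices, so this takes polynomial time by exhaustive search. By Lemma~\ref{lem:exchange}, $|\mathcal{R}_S|\le(\nu(n)+2)^{O(1)}$.

\begin{step}\label{step:branch}
Branch over all choices of one set from each family $\mathcal{R}_S$, and let $X$ be the union of the chosen sets. For each odd cluster $R$, find a smallest subset of $R$ that dominates $N[R]\setminus N[X]$, trying only subsets of size at most $c$. Return YES if in some branch these subsets exist and, together with $X$, form a dominating set of size at most $k$. Otherwise return NO.
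\end{step}

\begin{proof}[Proof of Proposition~\ref{prop:alg}]
The running time is as claimed, and an answer YES is clearly correct. Let $D^*$ be a minimum dominating set, and suppose $|D^*|\le k$. For a cluster $S$ and $v\in S$, the set $D^*$ has at most $c$ vertices in $N^{w+2}[S]$. Otherwise we could replace them by a maximal independent subset of $N^{2\Delta}[v]\supseteq N^{w+3}[S]$, which has at most $c$ vertices by Lemma~\ref{lem:growth}.

So for an even cluster $S$, the set $D=D^*\cap N^{w+2}[S]$ is a local solution, and it is served by a set in $\mathcal{R}_S$. Replace $D$ by the corresponding local solution $D'$. The result is again a minimum dominating set, because only vertices of $N^w[S]$ have changed and $D'$ dominates $N^{w+1}[S]$. The other even clusters are not affected. After treating the even clusters one by one, we have $D^*\cap S\in\mathcal{R}_S$ for all of them.

Consider the branch that chooses these sets. The sets $N[R]$ for odd clusters $R$ are pairwise disjoint. Hence $D^*\cap R$ dominates $N[R]\setminus N[X]$, and Step~\ref{step:branch} finds a dominating set of size at most $|D^*|$.
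\end{proof}

\section{Hardness from total coloured graphs}\label{s:hard}

In this section we show that total $\FF$-free coloured graphs, the only obstacle met by the algorithm, do cause hardness when they are bipartite.

\begin{proposition}\label{prop:hard}
Let $\Gamma$ be a graph with vertex set $\{1,\dots,m\}$, and let $3\le k\le m$. Let $F$ be a total, bipartite, $\FF$-free coloured graph with $m$ classes. From $\Gamma$, $k$ and $F$ one can construct in polynomial time an $\HH(\FF)$-free graph $G$ and a number $k'=O(k^2)$ such that $\Gamma$ has a clique of size $k$ if and only if $G$ has a dominating set of size at most $k'$.
\end{proposition}
\begin{proof}
We first restate \clique on a graph $J$ of maximum degree at most $3$. For each $i\le k$, take a path on the nodes $x_{ij}$, where $j\le k$ and $j\ne i$. For each pair $i<j$, add a node $y_{ij}$ adjacent to $x_{ij}$ and $x_{ji}$. Subdivide every edge $h$ times, and orient the edges arbitrarily. We want to give each edge of $J$ a value in $\{1,\dots,m\}$. The two edges at a node $y_{ij}$ must receive values that are adjacent in $\Gamma$, and any two edges meeting at another node must receive equal values. This is possible if and only if $\Gamma$ has a clique of size $k$.

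The nodes of $J$ will be the junctions, and its edges will be the gates.

\paragraph{Junctions.}
For each node $x$ and each edge $e$ at $x$, create a clique $B_{x,e}$ consisting of vertices $\beta_1,\dots,\beta_m$ and one \emph{guard}. For any two edges $e,e'$ at $x$ and each pair of values $(i,i')$ that is not allowed on them, create a \emph{tester}. It is adjacent to all vertices $\beta_j$ of $B_{x,e}$ and $B_{x,e'}$, except $\beta_i\in B_{x,e}$ and $\beta_{i'}\in B_{x,e'}$. The testers at $x$ form a clique.

\paragraph{Gates.}
Number the classes of $F$ from $1$ to $m$. For each edge $e$ of $J$, from $x$ to $y$, create four cliques
\[
C=\{c_1,\dots,c_m\},\quad L=\{b_1,\dots,b_m\},\quad A=\{a_1,\dots,a_m\},\quad C'=\{c'_1,\dots,c'_m\},
\]
and a set $E$ that induces the complement of $F$. Put $W=A\cup E$. Let $K\subseteq E$ be one side of a bipartition of $F$, so that $K$ and $E\setminus K$ are cliques of $G$. Every class of $F$ contains an edge, so we can fix a vertex $o_i\in K$ in the $i$-th class. Add the following:
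\begin{itemize}
\item edges from $c_i$ to $\beta_i\in B_{x,e}$, and from $c'_i$ to $\beta_i\in B_{y,e}$;
\item the edges $c_ib_j$ and $c'_ia_j$ for all $i\ne j$;
\item edges from $b_i$ to all of $W$, except to the $i$-th class of $E$;
\item edges from $a_i$ to all of $E$, except to the vertices $o_j$ with $j\ne i$;
\item all edges between $C$ and $K$, and all edges between $C'$ and $E$;
\item a guard with neighbourhood $L$, forming $Z$, and a guard with neighbourhood $C\cup W$, forming $Z'$.
\end{itemize}
Let $k'=4|E(J)|$, which is the total number of guards.

\paragraph{The graph $G$ is $\HH(\FF)$-free.}
Every neighbourhood is covered by three cliques. This is clear for the vertices of junctions and for the guards. For the remaining vertices we use the following cliques.
\[
\begin{array}{l|lll}
\text{vertex in } C & C\cup K\cup Z' & L & B_{x,e}\\
\text{vertex in } L & C\cup K & L\cup Z & A\cup(E\setminus K)\\
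\text{vertex in } W & C\cup K\cup Z' & L\cup A & C'\cup(E\setminus K)\\
\text{vertex in } C' & C'\cup K & A\cup(E\setminus K) & B_{y,e}
\end{array}
\]
So $G$ is $K_{1,4}$-free. Each junction is a union of at most four cliques, and each gate is the union of the cliques $C\cup K\cup Z'$, $L\cup Z$, $A\cup(E\setminus K)$ and $C'$. Conditions (G1)--(G5) hold by construction. Consider a connected induced subgraph on at most $h$ vertices. Because of the subdivision, the junctions and gates that it meets, together with the ends of these gates, form a track. So the subgraph has a layout.

\paragraph{Correctness.}
Suppose the edges of $J$ have allowed values. For an edge $e$ with value $i$, take $a_i$, $b_i$, and the vertices $\beta_i$ at both ends of $e$. It is straightforward to check that these $k'$ vertices dominate $G$.

Conversely, let $D$ be a dominating set of size at most $k'$. The closed neighbourhoods of the guards are pairwise disjoint. So $D$ has exactly one vertex in each set $B_{x,e}$, $L\cup Z$ and $C\cup W\cup Z'$, and no other vertex.

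Consider the gate of an edge $e$ from $x$ to $y$, and let $u$ be the vertex of $D$ in $C\cup W\cup Z'$. The vertex of $D$ in $B_{y,e}$ dominates at most one vertex of $C'$, so $u\in W$. Suppose $u\in E$. Since $F$ is total, $u$ misses a vertex in every class of $E$. But the vertex of $D$ in $L\cup Z$ misses a whole class, and no other vertex of $D$ has a neighbour in $E$. This is impossible, so $u=a_i$ for some $i$.

The vertices $o_j$ with $j\ne i$ must be dominated from $L$, which forces $b_i\in D$. To dominate $c_i$ and $c'_i$, the set $D$ must then contain $\beta_i$ in both $B_{x,e}$ and $B_{y,e}$. Give $e$ the value $i$. All testers are dominated, so these values are allowed.
\end{proof}

\section{Encoding Turing machines}\label{s:machines}

It remains to control the total $\FF$-free coloured graphs through the choice of $\FF$.

\begin{lemma}\label{lem:encode}
Given a machine deciding $\Sigma$ as in Theorem~\ref{thm:main}, one can compute a finite set $\FF$ of coloured graphs such that $\nu_\FF(n)\le\mu_\Sigma(n)+2$ for all $n$. Moreover, for $s\in\Sigma$ one can construct in $s^{O(1)}$ time a total, bipartite, $\FF$-free coloured graph with $s$ classes.
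\end{lemma}
\begin{proof}
We first describe computations by finite structures, and then describe these structures by coloured graphs.

\paragraph{Structures.}
We may assume that the machine is deterministic and has one tape. We write a universal first-order sentence $\psi$ with binary relation symbols $R_1,\dots,R_\lambda$, where $\lambda\ge3$. Unary relations are stored on diagonals. The sentence says that one of the relations is a linear order $<$, and that $R_1(x,y)$ holds only if $y$ is the cyclic successor of $x$ in this order. Call a nonempty finite model \emph{full} if for every $x$ there is a $y$ with $R_1(x,y)$. In a full model $R_1$ is exactly the cyclic successor relation, so universal sentences can refer to the first, the last and the next element.

Further relations describe a square computation table in the usual way, with $(x,y)$ standing for time $x$ and tape position $y$. The sentence says that the first row is the initial configuration on an input $1^s$ with $s\ge1$, followed by at least one blank. It says that each row follows from the previous one, that the head never reaches the last position, and that the last row is accepting. Finally, a unary relation selects a nonempty initial segment of the input positions. We call the last element of this segment \emph{marked}.

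In a full model with $N$ elements, the marked element has rank at most $s$ for some $s\in\Sigma$ with $s\le N$. Conversely, for $s\in\Sigma$ we can compute some $N=s^{O(1)}$ and, for each $i\le s$, a full model on $\{1,\dots,N\}$, with the natural order, in which $i$ is marked.

\paragraph{Coloured graphs.}
We first put into $\FF$ the coloured graphs on three vertices in which a vertex has two neighbours in one class other than its own. Then in a total $\FF$-free coloured graph any two classes are joined by a perfect matching. For distinct classes $X,Y,Y'$, following the matchings from $X$ to $Y$ to $Y'$ and back to $X$ gives a permutation $\theta$ of $X$. Call its orbits the \emph{cells} of $(X,Y,Y')$. Let $\ell=2\lambda+2$. We impose three laws, for all distinct classes $X,Y,Y'$.
\begin{enumerate}
\item Every cell has $\ell$ vertices and can be listed as $u_1,\dots,u_\ell$, along $\theta$ or along $\theta^{-1}$, as follows. The vertex $u_{\ell-1}$ is adjacent to all $u_j$ with $j$ even. The vertex $u_\ell$ is adjacent to all $u_j$ with $j$ odd and $j\ne1$. Every other edge inside the cell has the form $u_{2i-1}u_{2i}$ with $i\le\lambda$.

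This listing is unique, since within the cell $u_{\ell-1}$ has degree $\lambda+1$, $u_\ell$ has degree $\lambda$, and all other degrees are at most $2$. We write $u_j(x)$ for the $j$-th vertex of the cell $x$.
\item Every edge between two different cells has the form $u_{2i-1}(x)u_{2i}(y)$ with $i\le\lambda$. For cells $x,y$, possibly equal, let $R_i(x,y)$ mean that $u_{2i-1}(x)u_{2i}(y)$ is an edge. This structure on the cells satisfies $\psi$.
\item For every fourth class $X'$, following the matchings from $X$ to $Y$ to $X'$ maps the cells of $(X,Y,Y')$ onto the cells of $(X',Y,Y')$. This map preserves $<$ and does not send the marked cell to the marked cell.
\end{enumerate}
Each law is a universal statement about boundedly many vertices, boundedly many classes, and the vertices reached from them in boundedly many steps along the matchings. So a violation is witnessed by a coloured induced subgraph of bounded size, in which we include a vertex of every class involved and all intermediate vertices. We add all these witnesses to $\FF$. A total coloured graph is then $\FF$-free if and only if its classes are pairwise joined by perfect matchings and the three laws hold.

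\paragraph{The upper bound.}
Take a total $\FF$-free coloured graph with at most $n$ vertices and $m\ge3$ classes. Fix two classes $Y,Y'$ and let $X$ be any other class. For every cell $x$, the vertex $u_1(x)$ has a neighbour in its own class. By the first two laws, this neighbour is $u_2(y)$ for some cell $y$. So the cells form a full model of $\psi$. By the third law, the marked cells have different ranks for the $m-2$ choices of $X$. One of these ranks is at least $m-2$, so there is an $s\in\Sigma$ with $m-2\le s\le n$.

\paragraph{The construction.}
Let $s\in\Sigma$. The $i$-th class consists of the triples $(i,x,j)$ with $x\in\{1,\dots,N\}$ and $j\in\{1,\dots,\ell\}$. Inside this class we put the edges prescribed by the first two laws for the model in which $i$ is marked, with $u_j(x)=(i,x,j)$. For $i<i'$ we join $(i,x,j)$ to $(i',x,j+1)$, reading $j+1$ modulo $\ell$.

Going around any three classes keeps $x$ and changes $j$ by $1$ or by $-1$. So the cells are as intended and the laws hold. Every vertex has a neighbour in its own class: $u_1(x)$ because the model is full, and the others by the first law. Hence the coloured graph is total. It is bipartite, because every edge joins an odd $j$ to an even $j$.
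\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\FF$ from Lemma~\ref{lem:encode} and put $\HH=\HH(\FF)$. The first item follows from Proposition~\ref{prop:alg}. The second follows from Proposition~\ref{prop:hard}, since instances of \clique with $k<3$ or with $k$ larger than the number of vertices can be solved directly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Apply Theorem~\ref{thm:main} to the set $\Sigma$ of all $s$ such that $M$ halts on the empty input within $s$ steps. If $M$ does not halt, then $\mu_\Sigma(n)=0$ for all $n$, and the algorithm takes $2^{O(k)}n^{O(1)}$ time. If $M$ halts, then $\Sigma$ contains all large integers. After adding isolated vertices, every instance of \clique is covered by the reduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ladner}]
ETH implies that for some $\varepsilon>0$ there is no $O(2^{\varepsilon N})$-time algorithm for $3$-colouring graphs on $N$ vertices~\cite{IPZ}. We use the standard grouping argument~\cite{CHKX}. Split the vertices into $k$ groups and list the proper colourings of each group. This turns $3$-colouring into finding a clique of size $k$ in a graph with at most $k\,3^{\lceil N/k\rceil}$ vertices. Hence there is an integer $d$ such that, for every $e\ge2$, cliques of size $de$ cannot be detected in $O(n^e)$ time.

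Say that a graph on $n$ vertices \emph{refutes} a pair $(M,e)$ if the machine $M$ fails to decide correctly, within $n^e$ steps, whether the graph has a clique of size $de$. Every pair with $e\ge2$ is refuted by infinitely many graphs, as finitely many exceptions could be stored in a table. List these pairs as $(M_j,e_j)$, $j=0,1,\dots$, so that each occurs for infinitely many even $j$ and infinitely many odd $j$.

Consider the following infinite computation. Its stage $j$ begins at some step $t_j$. It searches for a graph $\Gamma_j$ on $n_j>2^{t_j}$ vertices that refutes $(M_j,e_j)$, and then idles for $2^{n_j}$ steps. Every stage ends, and $t_j<n_j<2^{n_j}<t_{j+1}$. Let $\Sigma$ consist of those $s$ for which step $s$ belongs to an even stage. We can decide this by simulating $s$ steps, so Theorem~\ref{thm:main} gives a set $\HH$.

Suppose \ds is FPT in $\HH$-free graphs. By the second item of Theorem~\ref{thm:main}, there is an exponent $e\ge2$ with the following property. For every fixed $k$, some machine detects cliques of size $k$ within $n^e$ steps in all sufficiently large graphs with $n\in\Sigma$. Let $M$ be this machine for $k=de$. For all large even $j$ with $(M_j,e_j)=(M,e)$ we have $n_j\in\Sigma$, and $\Gamma_j$ refutes $(M,e)$. This is a contradiction.

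Suppose instead that \clique reduces to \ds in $\HH$-free graphs by a parameterized Turing reduction. Say it takes $f(k)n^a$ time and asks queries with parameter at most $f(k)$. Answer the queries by the algorithm of Theorem~\ref{thm:main}. Fix $k$, and let the input have $n_j$ vertices for a large odd $j$. Every query has at most $f(k)n_j^a<t_{j+1}$ vertices, so the value of $\mu_\Sigma$ at its size is at most $t_j<\log_2n_j$. The total time is therefore at most
\[
(\log_2n_j+2)^{O(f(k))}\,\bigl(f(k)\,n_j^a\bigr)^{O(1)}.
\]
For large $j$ this is at most $n_j^e$, where $e\ge2$ does not depend on $k$. Let $M$ be the resulting machine for $k=de$. The graphs $\Gamma_j$ for large odd $j$ with $(M_j,e_j)=(M,e)$ again give a contradiction.
\end{proof}

\section{Conclusions}\label{s:concl}

The step from the claw to the $4$-claw changes more than the complexity of \ds. Among claw-free graphs every class is tractable. Among $4$-claw-free graphs, under the stated assumptions, tractability of a class with finitely many excluded induced subgraphs is undecidable, and some such classes are neither tractable nor W[1]-hard. Any classification must therefore restrict either the excluded graphs or the problem.

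Our sets $\HH$ are enormous, so the results say nothing about classes with two or three excluded graphs. Is there a bound on $|\HH|$ under which the question remains undecidable? We also do not know whether ETH can be replaced by $\mathrm{FPT}\ne\mathrm{W[1]}$ in Theorem~\ref{thm:ladner}.

Finally, our exchange argument depends on the fact that every vertex that has to be dominated may also be put into the solution at unit cost. It does not apply to \textsc{Red-Blue Dominating Set} or to the weighted problem. Do these problems admit a dichotomy on hereditary classes?

\end{document}
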